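\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\Rn}{\mathrm{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\agm}{agm}

\begin{document}
\title{Torsion decides whether shear dispersion along a curving pipe
grows like $\Pe^2$ or like $\Pe\ln\Pe$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The secondary flow in a curved pipe reduces the shear dispersion of a
solute. Roberts~(2003) expanded the dispersion coefficient~$D$ in
curvature and torsion, and concluded that torsion is negligible. I treat
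the loosely coiled limit, which is the one relevant to liquids, without
expanding in either quantity, and prove that torsion acts at leading
order. When the ratio of torsion to curvature is constant, $D$~lies
between explicit multiples of~$\Pe^2$, where $\Pe$ is the P\'eclet
number, and enough torsion restores Taylor's value $\Pe^2/48$. When the
ratio varies, with the shape of the pipe driven by a Markov process,
almost every pipe has $D=\frac16K\,\Pe\ln\Pe+O(\Pe)$. The length~$K$ is
given by a formula in the curvature and torsion. For constant
curvature~$\kappa$ and weak random torsion, $K/6$ approaches
$\Gamma(1/4)^4/(2\pi^2\Rn\,\kappa)$, where $\Rn$ is the Reynolds number,
and no pipe of this class with the same maximum curvature has a smaller
coefficient. This proves, for random pipes and with its prefactor, the
logarithmic law proposed by Jones \& Young~(1994).
\end{abstract}

\tableofcontents

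\section{Introduction}

A solute of diffusivity~$\kappa_c$ travels with a steady laminar flow,
of mean speed~$U$ and kinematic viscosity~$\nu$, along a circular pipe
of radius~$a$. Measure lengths in units of~$a$ and time in units
of~$a/U$, and put $\Rn=aU/\nu$ and $\Pe=aU/\kappa_c$. The centre line
has curvature~$\kappa(s)$ and torsion~$\tau(s)$ at arclength~$s$. When
the pipe is loosely coiled the concentration satisfies
\begin{equation}\label{eq:model}
 c_t+u\,(c_s-\tau c_\theta)+k\,V\cdot\nabla c=\eps\Delta c\,,
 \qquad k=\frac{\Rn\,\kappa}{12}\,,\quad \eps=\frac1\Pe\,,
\end{equation}
with $c_r=0$ on $r=1$. Here $(r,\theta)$ are polar coordinates in the
cross-section, on which $\nabla$ and~$\Delta$ act, $u=2(1-r^2)$ is
Poiseuille flow, and $V$~is Dean's secondary flow (\S\ref{sec:dean}).
Let $\Sigma(s)$ be the variance of the time that solute takes to travel
from the inlet to station~$s$. The dispersion coefficient, in units
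of~$\kappa_c$, is
\begin{equation}\label{eq:D}
 D=\Pe\,\lim_{s\to\infty}\frac{\Sigma(s)}{2s}\,.
\end{equation}
Write $D_-$ and~$D_+$ for the corresponding lower and upper limits. In a
straight pipe $D=\Pe^2/48$ \cite{Taylor,Aris}.

Erdogan \& Chatwin~\cite{EC} and Nunge, Lin \& Gill~\cite{Nunge} found
the first corrections for a toroidal pipe. Johnson \& Kamm~\cite{JK}
computed that secondary flow eventually reduces~$D$ to about $0.20$ of
Taylor's value. Roberts~\cite{Roberts} extended the expansion to pipes
of general shape. The part of his result that survives in the limit
considered here begins
\begin{equation}\label{eq:roberts}
 D\approx\frac{\Pe^2}{48}\Big[1-\frac{2569}{68428800}
 (\Pe\,\Rn\,\kappa)^2+\cdots\Big].
\end{equation}
Torsion first enters at order $\kappa^2\tau^2$. He judged it negligible,
and predicted that higher order terms would keep it from cancelling the
effect of the secondary flow. But the series needs $\Pe\,\Rn\,\kappa$ to
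be limited and $\Pe\,\tau$ to be small, and in liquids both may be
large.

Another line of work concerns pipes built from toroidal bends with a
fixed twist at each joint, in which streamlines can be
chaotic~\cite{JTA}. From simulations and a boundary layer argument,
Jones \& Young~\cite{JY} concluded that $D$~is then proportional to
$\Pe\ln\Pe$, the logarithm coming from slow fluid near the wall. The
same mechanism appears in the theories of porous media by
Saffman~\cite{Saffman} and Koch \& Brady~\cite{KB}, and in the $t^{-3}$
tail of residence times in chaotic mixers~\cite{PPR}. I know of no proof
of the law for a twisted pipe, and of no formula for its coefficient in
terms of the shape.

Here I find which of the two laws holds. The first result involves no
randomness. It concerns centre lines with a constant ratio of torsion to
curvature: the general helices, including the plane curves. I allow
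$\kappa$ to change sign.

\begin{theorem}\label{thm:helix}
For all bounded measurable $\kappa(s)$ and $\tau(s)$, and all $\Pe>0$,
$D_+\le\Pe^2/48$. If $(\kappa,\tau)=q(s)(\kappa_0,\tau_0)$ for constants
$\kappa_0$ and~$\tau_0$, then
\begin{equation}\label{eq:helix}
 \frac{48D_-}{\Pe^2}\ge
 \begin{cases}
 \Big[1+\dfrac{11}{5040}\Big(\dfrac{\Rn\,\kappa_0}{\tau_0}\Big)^2
 \Big]^{-1}, & \tau_0\ne0\,,\\[2ex]
 0.2033\,, & \tau_0=0\,.
 \end{cases}
\end{equation}
\end{theorem}

For the second result define a \emph{random pipe} by
$\kappa=\kappa(\omega(s))$ and $\tau=\tau(\omega(s))$, where $\omega(s)$
is a stationary process on a space~$N$ of either of two kinds:
\begin{itemize}
\item an irreducible Markov chain on a finite set, so that the pipe is
assembled at random from a list of helical, toroidal or straight pieces;
\item Brownian motion on a flat torus, with $\kappa$ and~$\tau$ smooth
functions on~$N$, so that curvature and torsion vary continuously.
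\end{itemize}
Solve the linear system
\begin{equation}\label{eq:xi}
 \xi_1'=\tfrac12(-i\tau\xi_1+k\xi_2)\,,\quad
 \xi_2'=\tfrac12(k\xi_1+i\tau\xi_2)\,,\quad
 \xi_1(0)=1\,,\ \xi_2(0)=0\,,
\end{equation}
along the pipe. With $\agm$ the arithmetic-geometric mean, put
\begin{equation}\label{eq:K}
 K=\int_0^\infty\E\Big[\frac1{\agm(1,|\xi_1(s)|)}\Big]\,ds\,.
\end{equation}

\begin{theorem}\label{thm:log}
In a random pipe the limit~\eqref{eq:D} exists almost surely and is not
random. If the functions $\kappa$ and~$\tau$ on~$N$ are linearly
independent, then $0<K<\infty$ and
\begin{equation}\label{eq:main}
 D=\frac K6\,\Pe\ln\Pe+O(\Pe)\qquad\text{as }\Pe\to\infty\,.
\end{equation}
\end{theorem}

Linearly dependent $\kappa$ and~$\tau$ fall under
Theorem~\ref{thm:helix}. So the two theorems settle the order of~$D$ for
every random pipe: it is~$\Pe^2$ for a general helix, and $\Pe\ln\Pe$
otherwise.

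\begin{corollary}\label{cor}
Let $\gamma=\Gamma(1/4)^4/(2\pi^2)\approx8.75$. The coefficient
in~\eqref{eq:main} satisfies $K/6\ge\gamma/(\Rn\max|\kappa|)$. If
$\kappa>0$ is constant, $\tau$~is not constant, and
$|\tau|\le\eta\,\Rn\,\kappa/12$ with $\eta<1$, then
\begin{equation}\label{eq:univ}
 \frac{\gamma}{\Rn\,\kappa}\le\frac K6\le
 \frac{\gamma}{\Rn\,\kappa\sqrt{1-\eta}}\,.
\end{equation}
\end{corollary}

Torsion thus has two opposite effects, each of leading order.
\begin{itemize}
\item Steady torsion undoes the work of the secondary flow. A helix with
$|\tau|\ge0.15\,\Rn\,|\kappa|$ keeps more than $90\%$ of Taylor's
dispersion at every P\'eclet number, contrary to the prediction
in~\cite{Roberts}. The group $\tau/(\Rn\,\kappa)$ is the one that Liu \&
Masliyah~\cite{LM} found to control the pattern of the secondary flow.
\item Fluctuating torsion, however weak, removes the factor of about
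$0.2$ that limits the benefit of coiling: the ratio $48D/\Pe^2$ tends to
zero. For constant curvature and weak torsion the leading term of the
dimensional coefficient is close to $8.75\,(\nu/\kappa)\ln\Pe$, whatever
the statistics of the torsion.
\end{itemize}

The theorems are exact statements about~\eqref{eq:model}. The passage
from the Navier--Stokes equations to~\eqref{eq:model} is a formal limit,
as in the earlier work. It discards corrections of relative
order~$\kappa^2$, which Roberts shows to matter for gases. The constant
in the $O(\Pe)$ term depends on the statistics of the pipe, and I do not
claim that it is uniform as the fluctuations shrink. Periodically
twisted pipes are not covered by Theorem~\ref{thm:log}.

\section{The fluid flow}

\subsection{Dean flow in the Frenet frame}\label{sec:dean}

Measure $\theta$ from the normal to the centre line. The orthogonal
coordinates of Germano~\cite{Germano} use an angle
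$\vartheta=\theta+\int\tau\,ds$, so an axial derivative at
fixed~$\vartheta$ is $\partial_s-\tau\partial_\theta$. At leading order
the radial and angular velocities are \cite{Dean},
\cite[\S2.3]{Roberts}
\[
 -\frac{\Rn\,\kappa}{72}(1-r^2)^2(4-r^2)\cos\theta\,,\qquad
 \frac{\Rn\,\kappa}{72}(1-r^2)(4-23r^2+7r^4)\sin\theta\,.
\]
These are the components of~$kV$. Suppose that $\kappa$, $\tau$
and~$\eps$ are of order~$1/\ell$, that the shape varies over
lengths~$\ell\gg1$, and that $\Rn$ is fixed. The Schmidt number
$\Pe/\Rn$ is then large, as in a liquid. All the terms
in~\eqref{eq:model} are of order~$1/\ell$. The corrections to the
velocity, the metric terms and axial diffusion are $O(1/\ell^2)$, and
are dropped. Jumps or roughness in $\kappa$ and~$\tau$ idealise changes
over distances that are long compared with the radius but short compared
with~$\ell$. The length~$\ell$ scales out of~\eqref{eq:model}, and the
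scale invariant form of~\eqref{eq:main} is
$D=\frac16K\,\Pe\,[\ln(\Pe/K)+O(1)]$.

Use $y=1-r^2$ as the distance from the wall. The average over a
cross-section is $\av g=\int_0^1\oint g\,\frac{d\theta}{2\pi}\,dy$. Then
$u=2y$, $\av u=1$, and
\[
 \Delta g=4\big((1-y)g_y\big)_y+\frac{g_{\theta\theta}}{1-y}\,.
\]
The secondary flow has stream function
\[
 \Psi=-\tfrac12y^2S\sin\theta\,,\qquad S(y)=\tfrac13r(4-r^2)\,,
 \qquad S(0)=1\,,
\]
in the sense that
\begin{equation}\label{eq:V}
 V\cdot\nabla g=2(\Psi_yg_\theta-\Psi_\theta g_y)
 =-(y^2S)'\sin\theta\,g_\theta+y^2S\cos\theta\,g_y\,.
\end{equation}
The transverse advection operator
\[
 B=k\,V\cdot\nabla-\tau u\,\partial_\theta
\]
has stream function $k\Psi-\frac12\tau y^2$, and is skew:
$\av{gBh}=-\av{hBg}$.

\subsection{Fluid at the wall forgets its past}\label{sec:wall}

For a random pipe, let $Q$ be the generator of~$\omega$. Let $\E$ denote
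the stationary average, $\E_\omega$ the average given
$\omega(0)=\omega$, and $Q^*$ the adjoint of~$Q$, which generates a
process of the same kind. In both kinds of pipe $\E Qp=\E Q^*p=0$, and
there is a spectral gap:
\begin{equation}\label{eq:gap}
 \E(p-\E p)^2\le C\,\cE(p)\,,\qquad \cE(p)=-\E[pQp]\,.
\end{equation}
When $N$ is finite, smoothness imposes no condition in~$\omega$. Assume
in this subsection that $k$ and~$\tau$ are linearly independent. Then
there are linear combinations $p_1,p_2$ of them such that
\begin{equation}\label{eq:p}
 \E[p_1k]=\E[p_2\tau]=1\,,\qquad \E[p_1\tau]=\E[p_2k]=0\,.
\end{equation}

Dividing~\eqref{eq:V} by~$u$ shows that a streamline close to the wall
obeys
\begin{equation}\label{eq:Theta}
 \Theta'=-\tau-k\sin\Theta\,,\qquad y'=\tfrac12ky\cos\Theta\,,
 \qquad\Theta(0)=\theta\,.
\end{equation}
Hence $y(0)/y(s)=(\partial_\theta\Theta)^{1/2}$. This is the factor by
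which the time to travel unit distance has changed. Define
\[
 (P_sG)(\omega,\theta)=\E_\omega\big[(\partial_\theta\Theta(s))^{1/2}
 G(\omega(s),\Theta(s))\big]\,,\qquad F_s=P_s1\,.
\]
The $P_s$ form a positivity preserving semigroup on $L^2(N\times S^1)$,
whose normalised inner product I write as $(\cdot,\cdot)$. They are
contractions, by the Cauchy--Schwarz inequality and a change of
variable. They preserve smooth functions, which are therefore a core for
the generator
\[
 \cA=Q-\tau\partial_\theta-kX\,,\qquad
 X=\sin\theta\,\partial_\theta+\tfrac12\cos\theta\,.
\]
The operator $X$ is skew.

\begin{lemma}\label{lem:wall}
There are positive constants $\beta$, $C_0$ and~$C$ such that
\[
 \|F_s\|+\|\partial_sF_s\|\le Ce^{-\beta s}\,,\qquad
 |\partial_s^i\partial_\theta^jF_s|\le Ce^{C_0s}\quad(i,j\le3)\,.
\]
Moreover $\int_0^\infty(F_s,1)\,ds=K$, so that $0<K<\infty$.
\end{lemma}

\begin{proof}
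We have $\partial_s^iF_s=P_s\cA^i1$, and $\cA^i1$ is smooth. The growth
bound follows by differentiating~\eqref{eq:Theta} in~$\theta$ and using
Gronwall's inequality. Positivity gives $|\partial_sF_s|\le CF_s$. It
remains to bound~$F_s$, which I do through the resolvent.

Let $G$ be smooth and real, $\lambda>0$, and $h=(\lambda-\cA)G$. Then
\[
 \lambda\|G\|^2+\cE(G)=(h,G)\le\|h\|\,\|G\|\,,
\]
where $\cE$ is averaged over~$\theta$. In particular
$\|\cA G\|\le2\|h\|$. Put $\hat G(\theta)=\E G$. Since $X\cos\theta$ has
mean~$-\frac14$, the function $b_1=-4(\hat G,1)\cos\theta$ makes
$\hat G-Xb_1$ have mean zero. Let $b_2$ be the mean-zero antiderivative
of $\hat G-Xb_1$, and $\varphi=p_1b_1+p_2b_2$. Now
$\cA^*=Q^*+\tau\partial_\theta+kX$, so by~\eqref{eq:p}
\[
 \E\cA^*\varphi=Xb_1+b_2'=\hat G\,,\qquad
 \|\varphi\|+\|\cA^*\varphi\|\le C\|\hat G\|\,.
\]
Therefore, by~\eqref{eq:gap},
\[
 \|\hat G\|^2=(\varphi,\cA G)-(\cA^*\varphi-\hat G,\,G-\hat G)
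 \le C\|\hat G\|\big(\|h\|+\cE(G)^{1/2}\big)\,.
\]
Using~\eqref{eq:gap} again,
$\|G\|\le C\|h\|+C(\|h\|\,\|G\|)^{1/2}$. Thus
$\|(\lambda-\cA)^{-1}\|\le M$ for a constant~$M$ independent
of~$\lambda$.

It follows that $\int_0^\infty\frac{s^n}{n!}e^{-\lambda s}F_s\,ds
=(\lambda-\cA)^{-n-1}1$ has norm at most~$M^{n+1}$. Multiply
by~$\beta^n$ with $\beta=1/(2M)$, sum over~$n$, and let
$\lambda\downarrow0$. As $F_s\ge0$, this shows that
$Z=\int_0^\infty e^{\beta s}F_s\,ds$ is in~$L^2$. Also
$F_t\ge e^{-t\max|k|/2}$, so $F_{s+t}=P_sF_t\ge C^{-1}F_s$ for
$0\le t\le1$. Hence $F_s\le Ce^{-\beta s}Z$, which is the decay bound.

Finally, $z=e^{i\Theta}$ solves the Riccati equation
$z'=-i\tau z+\frac12k(1-z^2)$, which is the projective form
of~\eqref{eq:xi}. Hence
\[
 e^{i\Theta}=\frac{\xi_1e^{i\theta}+\bar\xi_2}
 {\xi_2e^{i\theta}+\bar\xi_1}\,,\qquad |\xi_1|^2-|\xi_2|^2=1\,,\qquad
 (\partial_\theta\Theta)^{1/2}=\frac1{|\xi_2e^{i\theta}+\bar\xi_1|}\,.
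\]
By Gauss's integral for the arithmetic-geometric mean, the average of
the last expression over~$\theta$ is
\[
 \frac1{\agm(|\xi_1|+|\xi_2|,\,|\xi_1|-|\xi_2|)}
 =\frac1{\agm(|\xi_1|,1)}\,.
\]
So $(F_s,1)$ is the integrand of~\eqref{eq:K}.
\end{proof}

The last average is the Harish-Chandra function of the group $SU(1,1)$.
The use of a test function to recover the component that the dissipation
misses is in the spirit of hypocoercivity~\cite{DMS}.

\section{Advection-dispersion along the curving pipe}

\subsection{The age of the solute determines its dispersion}

Follow the moment methods of Aris~\cite{Aris} and
Spalding~\cite{Spalding}. Let a pulse enter uniformly over the section
$s=0$ at time zero, and put $m_n=\int t^nc\,dt$. Then $m_0=1$, and
\[
 u\,\partial_sm_n+Bm_n-\eps\Delta m_n=n\,m_{n-1}\,,\qquad
 m_n|_{s=0}=0\quad(n\ge1)\,.
\]
The mean travel time is $\av{um_1}=s$, and the variance is
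$\Sigma=\av{um_2}-s^2$. The excess age $m=m_1-s$ solves
\begin{equation}\label{eq:age}
 u\,m_s+Bm-\eps\Delta m=f\,,\qquad f=1-u=1-2y\,,
\end{equation}
with $m|_{s=0}=0$ and no flux at the wall. It is understood as the usual
weak solution, continuous in~$s$ in the norm $\av{um^2}^{1/2}$. Since
$\av{um}=0$, we have $\Sigma'=2\av m=2\av{fm}$. The energy identity
for~\eqref{eq:age} then gives
\begin{equation}\label{eq:Sigma}
 \Sigma(s)=2\int_0^s\av{fm}\,ds'
 =\av{um^2}+2\eps\int_0^s\av{|\nabla m|^2}\,ds'\,.
\end{equation}
Now $f=\Delta(y^2/8)$, the function $y^2/8$ has zero normal derivative
at the wall, and $\av{|\nabla(y^2/8)|^2}=1/48$. Therefore
\begin{equation}\label{eq:fm}
 2\av{fm}\le\frac1{48\eps}+\eps\av{|\nabla m|^2}\,.
\end{equation}
Differentiate~\eqref{eq:Sigma} and use~\eqref{eq:fm} and Poincar\'e's
inequality. This gives
$\av{um^2}'\le1/(48\eps)-C^{-1}\eps\av{um^2}$, whence
\begin{equation}\label{eq:bdd}
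 \av{um^2}\le C\eps^{-2}\qquad\text{for every pipe and every }s\,.
\end{equation}

\subsection{Steady torsion restores Taylor's coefficient}

The lower bounds use the known link between first integrals of a flow
and dispersion of order~$\Pe^2$ \cite{FP,MBW}. The useful coincidence
here is that the stream function of the torsion is proportional to
Taylor's concentration profile~$y^2/8$.

\begin{proof}[Proof of Theorem~\ref{thm:helix}]
By \eqref{eq:Sigma} and~\eqref{eq:fm},
$\Sigma\le s/(48\eps)+\Sigma/2$. This is the upper bound.

Let $g$ be a nonconstant Lipschitz function on the disc with $Bg=0$ for
every~$s$. Test~\eqref{eq:age} against~$g$. By~\eqref{eq:bdd},
\[
 \eps\int_0^s\av{\nabla m\cdot\nabla g}\,ds'=s\av{fg}+O(1)
 \qquad\text{as }s\to\infty\,.
\]
The Cauchy--Schwarz inequality and~\eqref{eq:Sigma} give
\begin{equation}\label{eq:lower}
 D_-\ge\Pe^2\,\frac{\av{fg}^2}{\av{|\nabla g|^2}}\,.
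\end{equation}
If $\tau_0\ne0$ take $g=k_0\Psi-\frac12\tau_0y^2$, with
$k_0=\Rn\,\kappa_0/12$. The stream function of~$B$ is $q(s)g$, so
$Bg=0$. From Appendix~\ref{app},
\[
 \av{fg}=\frac{\tau_0}{12}\,,\qquad
 \av{|\nabla g|^2}=\frac{\tau_0^2}3+\frac{11k_0^2}{105}\,,
\]
and~\eqref{eq:lower} is the first case of~\eqref{eq:helix}. If
$\tau_0=0$ take $g=|\Psi|$. Then $\av{fg}=-688/(10395\pi)$ and
$\av{|\nabla g|^2}=11/105$, so that
$48\av{fg}^2/\av{|\nabla g|^2}>0.2033$.
\end{proof}

The last bound agrees to two figures with the limit that Johnson \&
Kamm~\cite{JK} found numerically.

\subsection{One cell problem describes almost every random pipe}

Write $\aav g=\E\av g$, and define
\[
 L=uQ+B+\eps\Delta\,,\qquad
 \cD(g)=\av{u\,\cE(g)}+\eps\aav{|\nabla g|^2}\,.
\]
For smooth $g$ with no flux at the wall, $\aav{Lg}=0$ and
$-\aav{gLg}=\cD(g)$. The adjoint is $L^*=uQ^*-B+\eps\Delta$.

\begin{lemma}\label{lem:cell}
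The problem $L\chi=-f$ on $N\times\{r<1\}$, with $\chi_r=0$ at $r=1$,
has a smooth solution. For almost every pipe
\begin{equation}\label{eq:cell}
 D=\Pe\,\aav{f\chi}\,.
\end{equation}
\end{lemma}

\begin{proof}
Here $\eps$ is fixed. Poincar\'e's inequality in the disc controls
$g-\av{ug}$ by~$\nabla g$. Also $\cE(\av{ug})\le\av{u\,\cE(g)}$ by
convexity. With~\eqref{eq:gap}, these show that $\cD(g)$ controls the
variance of~$g$. The form $-\aav{gL\chi}$ is thus bounded and coercive
modulo constants. As $\aav f=0$, the Lax--Milgram theorem gives a
solution. When $N$ is a torus, difference quotients show that every
$\omega$-derivative of~$\chi$ has finite~$\cD$. Regularity for the
Neumann problem in the disc then makes~$\chi$ smooth.

Put $\Phi(s)=\av{u\,m(s)\chi(\omega(s))}$. The field $m(s)$ depends only
on the pipe upstream of~$s$. Dynkin's formula and~\eqref{eq:age} give
\[
 d\Phi=\big(\av{f\chi}+\av{mL\chi}\big)\,ds+d\mathcal M
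 =\big(\av{f\chi}-\av{fm}\big)\,ds+d\mathcal M\,,
\]
where $\mathcal M$ is a martingale. By~\eqref{eq:bdd}, $\Phi$~is bounded
and the predictable quadratic variation of~$\mathcal M$ grows at a
bounded rate. So $\mathcal M(s)/s\to0$ almost surely.
By~\eqref{eq:Sigma},
\[
 \tfrac12\Sigma(s)=\int_0^s\av{f\chi(\omega(s'))}\,ds'
 +\mathcal M(s)-\Phi(s)\,,
\]
and the ergodic theorem gives~\eqref{eq:cell}.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:log}.
Formula~\eqref{eq:cell} holds for all values of $\Pe\,\Rn\,\kappa$ and
$\Pe\,\tau$. Appendix~\ref{app} checks that its expansion
reproduces~\eqref{eq:roberts}.

\subsection{Varying torsion confines the leading dispersion to the wall}

Now let $k$ and~$\tau$ be linearly independent. The plan is to build an
approximation to~$\chi$ from the wall flow alone, and then to show that
the rest of the pipe changes $\aav{f\chi}$ by a bounded amount.

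Put $\delta=\eps^{1/3}$ and assume $\delta\le1/8$. From here on,
constants are independent of~$\delta$. Let $\|\cdot\|_y$ be the $L^2$
norm over $(\omega,\theta)$ at fixed~$y$. For $\delta\le y\le1/2$ put
\[
 \mu(y)=\tfrac12\big(y+\delta/y\big)<1\,.
\]
For each $\alpha\in(0,\frac12]$,
\begin{equation}\label{eq:mu}
 \int_\delta^{1/2}\mu^\alpha\,\frac{dy}y\le C\,,\qquad
 \int_\delta^y\mu^\alpha\,dy'\le Cy\,\mu(y)^\alpha\,.
\end{equation}
Call a family of smooth functions $R(\omega,y,\theta)$, indexed
by~$\delta$, a \emph{residual} if $\aav R=0$, if $R=f$ for $y\le\delta$
and for $y\ge1/2$, and if for some $\alpha\in(0,\frac12]$
\begin{equation}\label{eq:res}
 \|R\|_y+\|yR_y\|_y\le C\mu^\alpha\qquad(\delta\le y\le1/2)\,.
\end{equation}
Fix a smooth step function $\zeta_0(x)$, equal to~$0$ for $x\le1$ and
to~$1$ for $x\ge2$.

\paragraph{The wall flow solves the cell problem up to a residual.}

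\begin{lemma}\label{lem:approx}
There is a smooth $g$, supported in $\delta\le y\le1/2$, such that
$Lg+f$ is a residual, $\|g\|_y\le C/y$, and
\begin{equation}\label{eq:fg}
 \aav{fg}=\tfrac16K\ln\Pe+O(1)\,.
\end{equation}
There is likewise a smooth $g^*$ with the same support such that
$L^*g^*+f$ is a residual and $\|g^*\|_y\le C/y$.
\end{lemma}

\begin{proof}
With the constants of Lemma~\ref{lem:wall}, put
\[
 T(y)=\frac{\ln(1/\mu)}{2C_0}\,,\qquad G=\int_0^{T(y)}F_s\,ds\,,\qquad
 g=\zeta_0(y/\delta)\big(1-\zeta_0(4y)\big)\frac Gu\,.
\]
Stopping the integral at~$T$ keeps the angular derivatives of~$G$ under
control. Each derivative $(y\partial_y)^iT$ with $i\ge1$ is bounded.
Let $\alpha=\min\{\frac12,\beta/(2C_0)\}$. Lemma~\ref{lem:wall} gives
$\|G\|_y\le C$ and
\begin{equation}\label{eq:Gbounds}
 \|F_T\|_y+\|y\partial_yF_T\|_y\le C\mu^\alpha\,,\qquad
 |(y\partial_y)^i\partial_\theta^jG|\le C\mu^{-1/2}\quad(i+j\le3)\,.
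\end{equation}
Also $\cA G=F_T-1$ and $yG_y=yT'F_T$.

From~\eqref{eq:V},
\[
 V\cdot\nabla(G/u)=-(S+\tfrac12yS')\sin\theta\,G_\theta
 -\tfrac12S\cos\theta\,G+\tfrac12S\cos\theta\,yG_y\,.
\]
Since $S=1+O(y)$ and $\eps=\delta^3$, it follows that
\begin{equation}\label{eq:Lg}
 L(G/u)+f=\big(1+\tfrac12kS\cos\theta\,yT'\big)F_T-2y
 +y\,G_1+(\delta/y)^3G_2\,.
\end{equation}
Here $G_1$ is a linear combination of $G$ and~$G_\theta$, and $G_2$ is a
linear combination of $G$, $yG_y$, $(y\partial_y)^2G$
and~$G_{\theta\theta}$. Their coefficients are smooth on $0\le y\le1/2$
and independent of~$\delta$. As $y+(\delta/y)^3\le2\mu$,
the bounds~\eqref{eq:Gbounds} show that~\eqref{eq:Lg}
satisfies~\eqref{eq:res}.

The cut-offs vary only where $y\le2\delta$ or $y\ge1/4$. There
$\mu\ge1/8$, and all derivatives of the cut-offs with respect to $\ln y$
are bounded, so~\eqref{eq:res} holds there too. Finally
$\aav{Lg+f}=0$. So $Lg+f$ is a residual.

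By Lemma~\ref{lem:wall}, the mean of~$G$ over $(\omega,\theta)$ is
$K+O(\mu^\alpha)$. Hence, by~\eqref{eq:mu},
\[
 \aav{fg}=K\int_\delta^{1/2}\frac{dy}{2y}+O(1)
 =\tfrac12K\ln(1/\delta)+O(1)\,,
\]
which is~\eqref{eq:fg}. The operator $L^*$ is obtained from~$L$ on
replacing $(Q,k,\tau)$ by $(Q^*,-k,-\tau)$. The hypotheses are
unchanged, so the same construction gives~$g^*$.
\end{proof}

\paragraph{Residuals have a bounded effect.}
This step must exclude unmixed regions anywhere in the cross-section,
since they would contribute a term of order~$\Pe^2$ to~$D$.

\begin{lemma}\label{lem:key}
Let $R$ and $R_1$ be residuals. Let $e$ be smooth, with no flux at the
wall, and $Le=-R_1$. Then $|\aav{Re}|\le C$.
\end{lemma}

\begin{proof}
Take $\alpha$ to be the smaller of the two exponents.

\emph{Step 1: remove the diffusive layer.} Let
$\Pi(y)=(1-\zeta_0(y/\delta))\,y(1-y)$ and $\tilde R=R-\Pi'$. Since
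$\Pi'=f$ for $y\le\delta$, the function $\tilde R$ vanishes there. It
still has mean zero, satisfies~\eqref{eq:res}, and equals~$f$ for
$y\ge1/2$. As $|\Pi|\le C\delta$ and $\Pi=0$ for $y\ge2\delta$,
\begin{equation}\label{eq:step1}
 |\aav{\Pi'e}|=|\aav{\Pi e_y}|
 \le C\delta^{3/2}\aav{|\nabla e|^2}^{1/2}\le C\cD(e)^{1/2}\,.
\end{equation}

\emph{Step 2: represent $\E\tilde R$ by curvature and torsion.} I find
functions $h_1,h_2$ on the disc such that
\begin{equation}\label{eq:h}
 V\cdot\nabla h_1+u\,\partial_\theta h_2=\E\tilde R\,.
\end{equation}
Let $I(y)$ be the integral from $0$ to~$y$ of the angular mean
of~$\E\tilde R$. By~\eqref{eq:V}, the angular mean of
$V\cdot\nabla(\Lambda(y)\cos\theta)$ is $\frac12(y^2S\Lambda)'$. So put
\[
 h_1=\Lambda\cos\theta\,,\qquad \Lambda=\frac{2I}{y^2S}\,.
\]
Then $\E\tilde R-V\cdot\nabla h_1$ has zero mean on every circle.
Let $uh_2$ be its antiderivative in~$\theta$ with zero mean. This
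gives~\eqref{eq:h}.

Both functions vanish for $y\le\delta$. For $y\ge1/2$ we have
$I=y(1-y)$, because $I(1)=0$ and $I'=f$. There
$h_1=6r\cos\theta/[y(4-r^2)]$, so $h_1$ and~$h_2$ are independent
of~$\delta$ and smooth up to the axis. For $\delta\le y\le1/2$,
\eqref{eq:mu} and~\eqref{eq:res} give
\[
 |I|+|yI'|+|y^2I''|\le Cy\mu^\alpha\,,\qquad
 |\Lambda|+|y\Lambda'|+|y^2\Lambda''|\le C\mu^\alpha/y\,.
\]
Hence $V\cdot\nabla h_1$ satisfies~\eqref{eq:res}. With $p_1,p_2$
from~\eqref{eq:p}, put $\varphi=p_1h_1-p_2h_2$. Then
\begin{equation}\label{eq:phi}
 \E B\varphi=\E\tilde R\,,\qquad
 \|\varphi\|_y+\|\varphi_\theta\|_y+\|y\varphi_y\|_y\le C\mu^\alpha/y
 \quad(\delta\le y\le1/2)\,.
\end{equation}

\emph{Step 3: use the randomness of the shape.} Put
$J=\tilde R-B\varphi+uQ^*\varphi$. Then $\E J=0$ at every point of the
disc. Also $J$ vanishes for $y\le\delta$, is bounded for $y\ge1/2$, and
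has $\|J\|_y\le C\mu^\alpha$ in between. So $\aav{J^2/u}\le C$
by~\eqref{eq:mu}. By~\eqref{eq:gap},
\begin{equation}\label{eq:step3}
 |\aav{Je}|=|\aav{J(e-\E e)}|
 \le\aav{J^2/u}^{1/2}\aav{u(e-\E e)^2}^{1/2}\le C\cD(e)^{1/2}\,.
\end{equation}

\emph{Step 4: collect terms.} By construction
$R=\Pi'+J-L^*\varphi+\eps\Delta\varphi$. Therefore
\[
 \aav{Re}=\aav{\Pi'e}+\aav{Je}+\aav{\varphi R_1}
 -\eps\aav{\nabla\varphi\cdot\nabla e}\,.
\]
By \eqref{eq:phi} and~\eqref{eq:mu},
\[
 |\aav{\varphi R_1}|\le C+C\int_\delta^{1/2}\mu^{2\alpha}\frac{dy}y\le C\,,
 \qquad
 \eps\aav{|\nabla\varphi|^2}\le C+C\delta^3\int_\delta^{1/2}
 \frac{dy}{y^4}\le C\,.
\]
Together with \eqref{eq:step1} and~\eqref{eq:step3}, these give
$|\aav{Re}|\le C(1+\cD(e)^{1/2})$ for every residual~$R$. Take $R=R_1$.
Since $\cD(e)=\aav{R_1e}$, we get $\cD(e)\le C$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
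Take $g$ and~$g^*$ from Lemma~\ref{lem:approx}, and put $R=Lg+f$ and
$R^*=L^*g^*+f$. The error $e=\chi-g$ solves $Le=-R$. Since
$f=R^*-L^*g^*$,
\[
 \aav{f\chi}=\aav{fg}+\aav{R^*e}+\aav{g^*R}\,.
\]
The second term is bounded by Lemma~\ref{lem:key}. The third is at most
$C\int_\delta^{1/2}\mu^\alpha\,dy/y\le C$ in magnitude. Now
\eqref{eq:fg} and~\eqref{eq:cell} give~\eqref{eq:main}.
\end{proof}

\subsection{Weak torsion gives a universal coefficient}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\mathbf K(x)$ be the complete elliptic integral of modulus~$x$. The
substitution $x=\tanh(t/2)$ gives
\[
 \int_0^\infty\frac{dt}{\agm(1,\cosh(t/2))}
 =\frac4\pi\int_0^1\frac{\mathbf K(x)\,dx}{\sqrt{1-x^2}}
 =\frac{\Gamma(1/4)^4}{4\pi^2}=\frac\gamma2\,,
\]
by the classical value $\mathbf K(1/\sqrt2)^2=\Gamma(1/4)^4/(16\pi)$ of
the last integral \cite[\S6.14]{GR}.

By~\eqref{eq:xi}, $|\xi_1|'\le\frac12|k||\xi_2|$ and
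$|\xi_2|'\le\frac12|k||\xi_1|$. Hence
$|\xi_1|\le\cosh(\frac12s\max|k|)$. As $\agm$ is increasing,
$K\ge\gamma/(2\max|k|)$. Since $k=\Rn\,\kappa/12$, this is the lower
bound.

For the upper bound put $n_0=|\xi_1|^2+|\xi_2|^2$ and
$n_1+in_2=2\bar\xi_1\xi_2$, so that $|n_2|\le n_0$. By~\eqref{eq:xi},
$n_0'=kn_1$ and $n_1'=kn_0-\tau n_2$. If $k$ is constant and
$|\tau|\le\eta k$, then
\[
 n_0''\ge(1-\eta)k^2n_0\,,\qquad n_0(0)=1\,,\quad n_0'(0)=0\,.
\]
Variation of constants gives $n_0\ge\cosh(\sqrt{1-\eta}\,ks)$. Since
$|\xi_1|^2=(n_0+1)/2$, we have
$|\xi_1|\ge\cosh(\frac12\sqrt{1-\eta}\,ks)$. So
$K\le\gamma/(2k\sqrt{1-\eta})$.
\end{proof}

Letting $\eta\to0$ shows that the constant~$\gamma$ in the lower bound
cannot be improved.

\section{Conclusion}

In a loosely coiled pipe the ratio of torsion to curvature controls the
dispersion. When the ratio is constant the flow conserves a stream
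function, $D$~remains of order~$\Pe^2$, and strong torsion returns it to
Taylor's value. When the ratio varies at random no such function
survives, and the interior of the pipe contributes only $O(\Pe)$
to~$D$. The leading term $\frac16K\,\Pe\ln\Pe$ comes from distances to
the wall between $\Pe^{-1/3}$ and~$1$, and $K$~is the length of pipe
over which fluid there remembers how slowly it was moving. The small
effect of torsion in the series of~\cite{Roberts} therefore does not
persist to large P\'eclet number. It remains open to compute the
$O(\Pe)$ term, which fixes where the logarithmic law takes over, and to
prove the law for a periodically twisted pipe.

\appendix
\section{Integrals and a check against the series}\label{app}

Write $\rho=r^2$. We have
\[
 \Psi=-\tfrac16(4r-9r^3+6r^5-r^7)\sin\theta\,,\qquad
 \Delta\Psi=4r(3-6\rho+2\rho^2)\sin\theta\,.
\]
Hence
\begin{align*}
 \av{|\nabla\Psi|^2}&=\tfrac13\int_0^1\rho(1-\rho)^2(4-\rho)
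 (3-6\rho+2\rho^2)\,d\rho=\tfrac{11}{105}\,,\\
 \av{f|\Psi|}&=\frac2{3\pi}\int_0^1(2r^2-1)(4r^2-9r^4+6r^6-r^8)\,dr
 =-\frac{688}{10395\pi}\,.
\end{align*}
Also $\av{fy^2}=-1/6$ and $\av{|\nabla y^2|^2}=4/3$. The averages
$\av{f\Psi}$ and $\av{\nabla\Psi\cdot\nabla y^2}$ vanish on integration
over~$\theta$.

For constant $\kappa$ and~$\tau$, so that $N$ is a single point, and for
small~$\Pe$, the cell problem has the solution
$\chi=\sum_n\Pe^{n+1}\chi_n$. Here $\chi_0=-y^2/8$ and
$-\Delta\chi_n=B\chi_{n-1}$, with no flux at the wall. We find
$B\chi_0=-\frac1{144}\Rn\,\kappa\,ry^3(4-r^2)\cos\theta$, and so
\[
 \chi_1=-\frac{\Rn\,\kappa}{34560}\,r\,w(\rho)\cos\theta\,,\qquad
 w=68-120\rho+130\rho^2-75\rho^3+21\rho^4-2\rho^5\,.
\]
As $B$ is skew,
$D=\Pe^2\big(\frac1{48}-\Pe^2\av{\chi_1B\chi_0}+O(\Pe^4)\big)$. Since
\[
 \int_0^1\rho(1-\rho)^3(4-\rho)\,w\,d\rho=\frac{2569}{330}\,,
\]
we obtain
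\[
 48\av{\chi_1B\chi_0}=\frac{48\,(\Rn\,\kappa)^2}{2\cdot144\cdot34560}
 \cdot\frac{2569}{330}=\frac{2569}{68428800}(\Rn\,\kappa)^2\,,
\]
in agreement with~\eqref{eq:roberts}.

\end{document}
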